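\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\sma}{\wedge}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\SI}{\Sigma}
\newcommand{\LA}{\Lambda}
\newcommand{\DE}{\Delta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\oB}{\overline{B}}

\title[The symmetric equivariant Segal machine via weights]{The symmetric monoidal equivariant Segal machine via cellular weights}
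\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillou, May, Merling, and Osorno constructed a lax symmetric monoidal Segal machine from $\sF$-$G$-spaces to orthogonal $G$-spectra and proved it equivalent to Shimakawa's machine. We give a short proof of their theorem. Rather than resolving the input, we resolve the functor $\mb n\mapsto A^n$ with which the input is tensored. The comparison of machines then comes down to Whitehead's theorem and a computation of fixed points, and no invariance theorem is needed. The comparison maps turn out to be levelwise $G$-homotopy equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\sF$ be the category of finite based sets. Segal's machine \cite{Seg} turns a functor $X$ on $\sF$ into a spectrum by evaluating the tensor product $A^\bullet\otimes X$ at spheres $A$, where $A^\bullet$ is the contravariant functor $\mb n\mapsto A^n$. To control the homotopy type, one replaces this tensor product by a bar construction \cite{Woolf}. For a finite group $G$, Shimakawa \cite{Shim} obtained genuine $G$-spectra by forming the bar construction over the category $\sF_G$ of finite based $G$-sets. A modern account is given by May, Merling, and Osorno \cite{MMO}.

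That machine does not respect the symmetry of smash products. Guillou, May, Merling, and Osorno \cite{GMMO} repaired this by dividing the bar construction by permutations, after which $\sF$ serves as well as $\sF_G$. Their main theorem has two parts: there are level equivalences
\[ \widetilde{\bS}_G^{\bN_G}X\xrightarrow{\ p\ }\bS_G^{\bN_G}X\xrightarrow{\ q\ }\bS_G^{\SI_G}X\xrightarrow{\ r\ }\bS_G^{\SI}X \]
from Shimakawa's machine to the new one, and the new one is lax symmetric monoidal. For the first part they view the bar constructions as resolutions of $X$. Following an idea of Schwede, they prove that $A^\bullet\otimes(-)$ preserves equivalences between inputs satisfying a cofibrancy condition, and they verify that condition for each resolution. Related invariance theorems are \cite[Proposition B.48]{Sch} and, simplicially, \cite[Lemma 4.12]{Ost}.

In this paper we resolve the other variable. Apart from one elementary step concerning basepoints, each bar construction is $W\otimes X$ for a contravariant functor $W$, its \emph{weight}, which does not depend on $X$. The weights are cell complexes, and all of them are weakly equivalent to $A^\bullet$. By Whitehead's theorem, the comparison maps between them are homotopy equivalences, and homotopy equivalences survive tensoring with any $X$. This removes the invariance theorem, the verifications of its hypothesis, the theorem on realizations of levelwise equivalences, and the comparison of monads. It also gives a little more. The maps above are levelwise $G$-homotopy equivalences, and only $p$ requires nondegenerate basepoints.

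The tools are old. Changing the resolved variable is the familiar balancing of $\mathrm{Tor}$. Cell complexes of diagrams and their Whitehead theorem are developed in \cite{DZ,Pia,DL}, and \cite{DL} applies them to homotopy colimits. The device of writing an $H$-set as a retract of a $G$-set appears in \cite[\S4.2]{Ost}. The machines and their product are those of \cite{GMMO}. What we add is the observation that their weights can be compared directly, the key point being Proposition~\ref{resolve}.

We define the machines and state the theorem in \S\ref{defs}. We prove Whitehead's theorem for weights in \S\ref{weights}, compare the machines in \S\ref{compare}, and treat products in \S\ref{products}. No result of \cite{GMMO} is used. As in that paper, the delooping theorem of \cite{Shim,MMO} for the classical machine is quoted at the point where its conclusion is transferred to the other three (Corollary~\ref{machines}). It plays no other role.

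\section{Conventions, bar constructions, and the main theorem}\label{defs}

Throughout, $G$ is a finite group. We work with compactly generated weak Hausdorff spaces and form colimits among them. Homotopies of based maps are based. A $G$-map is a \emph{weak $G$-equivalence} if it is a weak equivalence on $H$-fixed points for every subgroup $H$.

\subsection{The input}

The objects of $\sF$ are the based sets $\mb n=\{0,1,\dots,n\}$. The objects of $\sF_G$ are the based $G$-sets $\al=(\mb n,\al)$ given by homomorphisms $\al\colon G\to\SI_n$. In both categories the morphisms are all based maps. We write $A^S$ for the space of based maps $S\to A$ and $0$ for the constant map. Groups act on maps by conjugation.

An \emph{$\sF$-$G$-space} is a functor $X$ from $\sF$ to based $G$-spaces with $X_0=\ast$. We extend it to all finite based sets by the coend
\begin{equation}\label{extend}
X(S)=\int^{\mb n} S^{\mb n}\sma X_n,
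\end{equation}
with the diagonal action when $G$ acts on $S$. In this way $X$ becomes an \emph{$\sF_G$-$G$-space}, that is, a functor on $\sF_G$ enriched in based $G$-spaces. Every $\sF_G$-$G$-space $Y$ arises so from its restriction $X$ to $\sF$ \cite{Shim2}. Indeed, the evaluation $G$-map $X(\al)\to Y(\al)$ is a homeomorphism by Yoneda's lemma, since $\al\cong\mb n$ once actions are forgotten. We therefore use one letter for both kinds of input.

We call $X$ \emph{well based} if each inclusion $\ast\to X(\al)$ is a $G$-cofibration. This is a standing assumption on $\sF_G$-$G$-spaces in \cite{GMMO}. We call $X$ \emph{special} if each map $X(\al)\to X_1^{\al}$ induced by the projections $\al\to\mb 1$ is a weak $G$-equivalence. The $\mathbb F_\bullet$-special $\sF$-$G$-spaces of \cite{GMMO} are special, because $X(\al)^H$ is the fixed point space of $X_n$ under the graph of $\al|_H$.

\begin{defn}
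A functor $\bS$ from $\sF$-$G$-spaces to orthogonal $G$-spectra is a \emph{Segal machine} if, for special well based $X$ and representations $V$ with $V^G\neq0$, the adjoint structure maps $\bS X(V)\to\Omega^{V'}\bS X(V\oplus V')$ are weak $G$-equivalences for all $V'$ and there is a natural group completion $X_1\to\Omega^V\bS X(V)$.
\end{defn}

\subsection{The bar constructions}

Let $A$ be a based $G$-space. A \emph{$k$-string} $(a,f_k,\dots,f_1,x)$ consists of a chain of based maps
\[ A\xleftarrow{\ a\ }\al_k\xleftarrow{\ f_k\ }\cdots\xleftarrow{\ f_1\ }\al_0, \]
its \emph{stem}, and a point $x\in X(\al_0)$, its \emph{label}. The $k$-strings form the $G$-space
\[ \coprod_{\al_0,\dots,\al_k}A^{\al_k}\times\sF_G(\al_{k-1},\al_k)\times\dots\times\sF_G(\al_0,\al_1)\times X(\al_0). \]
These form a simplicial $G$-space: $d_i$ removes $\al_i$ by composing the two adjacent entries, and $s_i$ inserts the identity of $\al_i$. An \emph{isomorphism} of strings is a family of based bijections $\al_i\to\al_i'$, equivariant or not, which commutes with the maps in the stems and takes label to label.

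\begin{con}
We form four successive quotients of this simplicial $G$-space and denote their realizations as follows.
\begin{itemize}
\item $\tB(A,X)$: collapse the strings with $a=0$ to a basepoint.
\item $\oB(A,X)$: also collapse the strings with $x=\ast$.
\item $B^{\bN_G}(A,X)$: also collapse the strings with some $f_i=0$.
\item $B^{\SI_G}(A,X)$: also identify isomorphic strings.
\end{itemize}
We define $B^{\SI}(A,X)$ in the same way as $B^{\SI_G}(A,X)$, but using only trivial $G$-sets. Its space of $k$-simplices is
\[ \bigvee_{n_0,\dots,n_k}A^{n_k}\sma_{\SI_{n_k}}\sF(\mb n_{k-1},\mb n_k)\sma_{\SI_{n_{k-1}}}\cdots\sma_{\SI_{n_1}}\sF(\mb n_0,\mb n_1)\sma_{\SI_{n_0}}X_{n_0}. \]
\end{con}

The construction $\oB$ is auxiliary. The other four are those of \cite[\S3.3, \S4.1]{GMMO}, with the monads written out.

The inclusion $\sF\subset\sF_G$ induces a $G$-map $B^\SI(A,X)\to B^{\SI_G}(A,X)$. Replacing each $(\mb n_i,\al_i)$ by $\mb n_i$ gives a continuous inverse $r$, since the identity functions $(\mb n_i,\al_i)\to\mb n_i$ form an isomorphism of strings. Thus $r$ is a $G$-homeomorphism. With the quotient maps $p$ and $q$, we have
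\begin{equation}\label{chain}
\tB(A,X)\xrightarrow{\ p\ }B^{\bN_G}(A,X)\xrightarrow{\ q\ }B^{\SI_G}(A,X)\xrightarrow[\cong]{\ r\ }B^{\SI}(A,X).
\end{equation}

Let $B$ be any of these constructions. Based maps $A\to A'$, equivariant or not, act on $B(A,X)$ through the entry $a$. For a based $G$-space $C$ we have the $G$-map
\begin{equation}\label{structure}
B(A,X)\sma C\longrightarrow B(A\sma C,X),\qquad z\sma c\longmapsto(-\sma c)_*z.
\end{equation}
Hence $B(-,X)$ preserves $G$-homotopies, and $V\mapsto B(S^V,X)$ is an orthogonal $G$-spectrum. The maps \eqref{chain} commute with all of this structure. We denote the four resulting spectra by $\widetilde{\bS}_G^{\bN_G}X$, $\bS_G^{\bN_G}X$, $\bS_G^{\SI_G}X$, and $\bS_G^{\SI}X$.

\subsection{Statement of the main theorem}

\begin{thm}\label{main}
Let $X$ be an $\sF$-$G$-space and $A$ a based $G$-CW complex.
\begin{enumerate}[(i)]
\item In \eqref{chain}, $r$ is a $G$-homeomorphism and $q$ is a $G$-homotopy equivalence. If $X$ is well based, then $p$ is a $G$-homotopy equivalence too.
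\item The functor $\bS_G^\SI\cong\bS_G^{\SI_G}$, from $\sF$-$G$-spaces under Day convolution to orthogonal $G$-spectra under the smash product, is lax symmetric monoidal.
\end{enumerate}
\end{thm}

\begin{cor}\label{machines}
The functors $\widetilde{\bS}_G^{\bN_G}$, $\bS_G^{\bN_G}$, $\bS_G^{\SI_G}$, and $\bS_G^{\SI}$ are Segal machines, and they are naturally level equivalent on well based inputs.
\end{cor}

\begin{proof}
Taking $A=S^V$ gives the level equivalences. The classical theorem of \cite{Shim,MMO} states that $\widetilde{\bS}_G^{\bN_G}$ is a Segal machine,\footnote{It is Theorem 3.22 in the version of \cite{MMO} cited in \cite{GMMO}.} and both defining properties pass along level equivalences.
\end{proof}

\section{The Whitehead theorem for weights}\label{weights}

A \emph{weight} is a functor $W$ from $\sF^{op}$ to based $G$-spaces with $W_0=\ast$. Converting right actions to left actions by inversion, we regard $W_n$ as a $(G\times\SI_n)$-space. A homotopy is a map of weights $W\sma I_+\to W'$. We set
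\[ W\otimes X=\int^{\mb n}W_n\sma X_n. \]
Since $(W\sma I_+)\otimes X\cong(W\otimes X)\sma I_+$, tensoring with any $X$ takes homotopy equivalences of weights to $G$-homotopy equivalences.

\begin{defn}
For a based $(G\times\SI_n)$-set $E$, let $F_nE=E\sma_{\SI_n}\sF(-,\mb n)$. A weight is \emph{free} if it is a wedge of weights of this form. It is \emph{cellular} if it is the colimit of a sequence $\ast=W^{-1}\to W^0\to\cdots$ in which $W^k$ is obtained from $W^{k-1}$ by attaching $P_k\sma\DE^k_+$ along $P_k\sma\partial\DE^k_+$, with $P_k$ free.
\end{defn}

\begin{lem}\label{whitehead}
Let $e\colon W\to W'$ be a map of cellular weights such that each $e_n$ is a weak $(G\times\SI_n)$-equivalence. Then $e$ is a homotopy equivalence.
\end{lem}

\begin{proof}
By Yoneda's lemma, a map $F_nE\sma T_+\to W$ amounts to one unbased map $T\to W_n^\LA$ for each orbit $(G\times\SI_n)/\LA$ in $E\setminus\{\ast\}$. Each $e_n^\LA$ is a weak equivalence, so it has the homotopy extension and lifting property \cite[\S10.3]{Concise}: if a map from a disk to its target has been lifted up to homotopy on the boundary, then the lift and the homotopy extend over the disk.

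Let $Z$ be cellular and induct over its filtration. Using the disks $\DE^k$ shows that the map $e_*\colon[Z,W]\to[Z,W']$ of homotopy classes is onto, and using the disks $\DE^k\times I$ shows that it is one-to-one. Taking $Z=W'$ gives $e'$ with $ee'\simeq\id$. Then $ee'e\simeq e$, and taking $Z=W$ gives $e'e\simeq\id$.
\end{proof}

\section{The comparison of the machines}\label{compare}

A based $G$-CW complex is $G$-homotopy equivalent to the realization of its singular complex, and each $B(-,X)$ preserves $G$-homotopy equivalences. To prove Theorem~\ref{main}(i), we may therefore fix $A=|K|$ for a based simplicial $G$-set $K$. We use $r$ to identify $B^{\SI_G}$ with $B^\SI$.

\subsection{Skeleta and extra degeneracies}

Realization commutes with finite products and colimits. Hence $B(A,X)$ is the realization of the diagonal simplicial space, whose $k$-simplices are the classes of $k$-strings with $a\colon\al_k\to K_k$. Separating stems from labels, we can write its space of $k$-simplices as
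\begin{equation}\label{simplices}
\bigvee_\al E_k(\al)\sma X(\al)_+,\qquad
\bigvee_\al E_k(\al)\sma X(\al),\qquad\text{or}\qquad
\bigvee_n E_k(\mb n)\sma_{\SI_n}X_n.
\end{equation}
The first form applies to $\tB$, the second to $\oB$ and $B^{\bN_G}$, and the third to $B^\SI$. Here $E_k(\al)$ is the discrete based $G$-set of stems with $\al_0=\al$, subject to the identifications of stems made in $B$. For $B^\SI$ we use only the isomorphisms that are the identity on $\al_0=\mb n$, so that $E_k(\mb n)$ retains an action of $\SI_n$.

Degeneracies do not touch labels: they are induced by equivariant maps $E_{k-1}(\al)\to E_k(\al)$. Let $N_k(\al)$ consist of the basepoint and the stems outside the images of these maps, and define $P_k(X)$ by replacing $E_k$ with $N_k$ in \eqref{simplices}. The space of $k$-simplices is then the wedge of $P_k(X)$ and the subspace of degenerate simplices. Consequently, and naturally in $X$,
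\begin{equation}\label{skeleta}
\mathrm{sk}_k\,B(A,X)=\mathrm{sk}_{k-1}\,B(A,X)\cup_{P_k(X)\sma\partial\DE^k_+}\bigl(P_k(X)\sma\DE^k_+\bigr).
\end{equation}

For a finite based set or $G$-set $S$, let $R_S$ be the represented $\sF$-$G$-space, $R_S(\al)=\al^S$. A label in $R_S$ is a map $f_0\colon S\to\al_0$, and composing an entire string defines a map
\[ \ep\colon B(A,R_S)\longrightarrow A^S. \]
It is natural in $S$ and compatible with the maps between the various $B$.

\begin{lem}\label{extra}
If $B$ is $\tB$ or $B^{\bN_G}$ and $S$ is an object of $\sF_G$, then $\ep$ is a $G$-homotopy equivalence. If $B=B^\SI$ and $S=\mb n$, then $\ep$ is a $(G\times\SI_n)$-homotopy equivalence.
\end{lem}

\begin{proof}
On strings in $A$, the operator
\[ (a,f_k,\dots,f_0)\longmapsto(a,f_k,\dots,f_0,\id_S), \]
together with $a\mapsto(a,\id_S)$ on $A^S$, is a based $G$-equivariant extra degeneracy. It gives the usual deformation onto $A^S$ \cite[\S9]{MayGeo}. For $B^\SI$ it also commutes with each $\sigma\in\SI_n$, since the strings $(a,\dots,f_0\sigma,\id)$ and $(a,\dots,f_0,\sigma)$ are isomorphic.
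\end{proof}

The next lemma is the only place where nondegenerate basepoints are needed.

\begin{lem}\label{collapse}
If $X$ is well based, the quotient map $\tB(A,X)\to\oB(A,X)$ is a $G$-homotopy equivalence.
\end{lem}

\begin{proof}
The map collapses $\tB(A,\ast)$. Since $\ast=R_{\mb 0}$, this subspace is $G$-contractible by Lemma~\ref{extra}, so it suffices to show that its inclusion is a $G$-cofibration. By \eqref{skeleta}, the inclusion is a sequential composite of pushouts of coproducts of the maps
\[ (N_k(\al)\setminus\{\ast\})\times\bigl(X(\al)\times\partial\DE^k\cup\ast\times\DE^k\bigr)\longrightarrow (N_k(\al)\setminus\{\ast\})\times X(\al)\times\DE^k. \]
These are $G$-cofibrations by the product formula for NDR pairs \cite[\S6.4]{Concise}.
\end{proof}

\subsection{The proof that the weights are resolutions}

Now let $B$ be one of $\oB$, $B^{\bN_G}$, and $B^\SI$. Define \emph{the weight of $B$} by
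\[ W_n=B(A,R_{\mb n}). \]

\begin{lem}\label{cellular}
The weight $W$ is cellular, and there is a natural $G$-homeomorphism $W\otimes X\cong B(A,X)$ compatible with the maps between the three constructions.
\end{lem}

\begin{proof}
Tensoring with $X$ commutes with smash products by spaces and with colimits, and it takes the weight $\al^\bullet$ to $X(\al)$ by \eqref{extend}. Thus \eqref{simplices} gives the homeomorphism.

By \eqref{skeleta}, it remains to see that the weight $\mb m\mapsto P_k(R_{\mb m})$ is free. For $B^\SI$ it is the wedge of the $F_nN_k(\mb n)$. In the other two cases it is the wedge over $\al=(\mb n,\al)$ of the weights
\[ N_k(\al)\sma\al^\bullet\cong F_n\bigl(N_k(\al)\sma\mathrm{Bij}(\mb n,\al)_+\bigr), \]
where $\mathrm{Bij}$ denotes the set of based bijections.
\end{proof}

\begin{prop}\label{resolve}
Each map $\ep\colon W_n\to A^n$ is a weak $(G\times\SI_n)$-equivalence.
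\end{prop}

\begin{proof}
Lemma~\ref{extra} settles the case $B=B^\SI$, so let $B$ be $\oB$ or $B^{\bN_G}$. Write $\ep_S$ for the map $B(A,R_S)\to A^S$. For $\be\in\sF_G$, the map $\ep_\be$ is a $G$-homotopy equivalence. This is Lemma~\ref{extra}, combined in the case of $\oB$ with Lemma~\ref{collapse} for the discrete input $R_\be$.

Let $\LA$ be any subgroup of $G\times\SI_n$ and put $L=\LA\cap\SI_n$. Then $H=\LA/L$ is a subgroup of $G$, and it acts on the orbit set $S=\mb n/L$. The space $W_n$ is the realization of a simplicial set with $k$-simplices $\bigvee_\al E_k(\al)\sma\al^{\mb n}$. The group $L$ acts only on the factors $\al^{\mb n}$, and $(\al^{\mb n})^L=\al^S$. Likewise $(A^n)^L=A^S$. Therefore
\[ \ep_{\mb n}^{\,L}=\ep_S\qquad\text{and}\qquad\ep_{\mb n}^{\,\LA}=\ep_S^{\,H}, \]
where $H$ acts diagonally, through $G$ and through $S$.

Choose $\be\in\sF_G$ isomorphic to $G_+\sma_HS$. Sending the complement of $H_+\sma_HS$ to the basepoint exhibits $S$ as an $H$-retract of $\be$. By naturality, $\ep_S^{\,H}$ is a retract of the homotopy equivalence $\ep_\be^{\,H}$, and so it is a weak equivalence.
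\end{proof}

\subsection{The proof that $p$ and $q$ are equivalences}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We have already dealt with $r$. The maps $\oB\to B^{\bN_G}\to B^\SI$ induce maps of weights
\[ \overline W\longrightarrow W^{\bN_G}\longrightarrow W^\SI \]
over $A^\bullet$. By Proposition~\ref{resolve}, they are weak $(G\times\SI_n)$-equivalences at each level $n$. By Lemmas \ref{cellular} and \ref{whitehead}, they are homotopy equivalences. Tensoring with an arbitrary $X$ gives $G$-homotopy equivalences
\[ \oB(A,X)\longrightarrow B^{\bN_G}(A,X)\longrightarrow B^\SI(A,X). \]
The second is $rq$. The composite of the first with the map of Lemma~\ref{collapse} is $p$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{resolve} shows the two ways to obtain genuine equivariance. One can admit the induced $G$-sets $\be$ into strings, or one can divide by permutations and so make the extra degeneracy $\SI_n$-equivariant. The ordinary bar construction over $\sF$ does neither, and it is known not to give a Segal machine (see \cite[\S3.3]{GMMO}).
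\end{rem}

\section{Products in the symmetric machine}\label{products}

Write $B=B^\SI$. A string through arbitrary finite based sets $S_0,\dots,S_k$ determines a $k$-simplex of $B(A,X)$: choose bijections $S_i\cong\mb n_i$ and note that the class is independent of the choices. We use this freedom to describe the product of \cite[\S5]{GMMO} without ordering any sets.

\subsection{The construction of the product}

The Day convolution $X\sma X'$ is the universal recipient of natural $G$-maps
\[ X(S)\sma X'(S')\longrightarrow(X\sma X')(S\sma S'),\qquad x\sma x'\longmapsto xx'. \]
Its unit is $\mb I(S)=S$. Let $\kappa$ denote an associativity, symmetry, or unit isomorphism for the smash product of based sets or spaces. The corresponding isomorphism $\hat\kappa$ of $\sF$-$G$-spaces is characterized by the appropriate one of the formulas
\begin{equation}\label{day}
\kappa_*\hat\kappa\bigl((xx')x''\bigr)=x(x'x''),\qquad
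\kappa_*\hat\kappa(xx')=x'x,\qquad
\kappa_*\hat\kappa(1x)=x=\kappa_*\hat\kappa(x1),
\end{equation}
where $1\in\mb I(\mb 1)$.

Define $\varphi\colon B(A,X)\sma B(A',X')\to B(A\sma A',X\sma X')$ on $k$-simplices by
\[ [a,f_k,\dots,f_1,x]\sma[a',f_k',\dots,f_1',x']\longmapsto[a\sma a',f_k\sma f_k',\dots,f_1\sma f_1',xx']. \]
This $G$-map respects basepoints, isomorphisms, faces, and degeneracies, because $\sma$ is a functor and $xx'$ is natural. Since realization commutes with smash products, it defines $\varphi$. Define $\eta\colon A\to B(A,\mb I)$ by sending $c\in A$, viewed as a map $\mb 1\to A$, to the $0$-simplex $[c,1]$.

Both maps are natural for all based maps of $A$ and $A'$, and $\varphi$ is natural in $X$ and $X'$. The actions of isometries and the structure maps \eqref{structure} are induced by based maps of spheres, so $\varphi$ and $\eta$ commute with them. A map $E\sma E'\to E''$ of orthogonal $G$-spectra is the same as a family of $G$-maps $E(V)\sma E'(V')\to E''(V\oplus V')$ that commutes with isometries and with the structure maps in each variable \cite[\S II.3]{MM}. We thus obtain natural maps
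\[ \varphi\colon\bS_G^\SI X\sma\bS_G^\SI X'\longrightarrow\bS_G^\SI(X\sma X')\qquad\text{and}\qquad\eta\colon S_G\longrightarrow\bS_G^\SI\mb I, \]
where $S_G$ is the sphere $G$-spectrum.

\subsection{The proof that the product is coherent}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The coherence diagrams may be checked on the families of maps just described, and hence on strings. Consider strings through sets $S_i$ and $S_i'$. The two ways around the symmetry diagram give
\[ \bigl(\kappa\circ(a\sma a'),\,f_k\sma f_k',\dots,f_1\sma f_1',\,\hat\kappa(xx')\bigr)\quad\text{and}\quad
\bigl(a'\sma a,\,f_k'\sma f_k,\dots,f_1'\sma f_1,\,x'x\bigr). \]
The bijections $\kappa\colon S_i\sma S_i'\to S_i'\sma S_i$ commute with the stems by naturality of $\kappa$, and they match the labels by \eqref{day}. The two strings are therefore isomorphic and define the same simplex.

For the associativity diagram, the same argument applies with the bijections $\kappa\colon(S_i\sma S_i')\sma S_i''\to S_i\sma(S_i'\sma S_i'')$. Finally, $\eta(c)$ is represented in degree $k$ by $(c,\id,\dots,\id,1)$. After applying $\hat\kappa$, the bijections $\kappa\colon\mb 1\sma S_i\to S_i$ identify its product with a string $z$ with $(c\sma-)_*z$. That is the action of the sphere spectrum, so the left unit diagram commutes. The right unit diagram commutes in the same way.
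\end{proof}

\begin{thebibliography}{99}

\bibitem{DL} J.~F. Davis and W. L\"uck, Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory, \emph{$K$-Theory} 15 (1998), 201--252.

\bibitem{DZ} E. Dror Farjoun and A. Zabrodsky, Homotopy equivalence between diagrams of spaces, \emph{J. Pure Appl. Algebra} 41 (1986), 169--182.

\bibitem{GMMO} B. Guillou, J.~P. May, M. Merling, and A.~M. Osorno, A symmetric monoidal and equivariant Segal infinite loop space machine, \emph{J. Pure Appl. Algebra} 223 (2019), 2425--2454; arXiv:1711.09183.

\bibitem{MM} M.~A. Mandell and J.~P. May, Equivariant orthogonal spectra and $S$-modules, \emph{Mem. Amer. Math. Soc.} 159 (2002), no.~755.

\bibitem{MayGeo} J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{Concise} J.~P. May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

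\bibitem{MMO} J.~P. May, M. Merling, and A.~M. Osorno, Equivariant infinite loop space theory, the space level story, arXiv:1704.03413.

\bibitem{Ost} D. Ostermayr, Equivariant $\Gamma$-spaces, \emph{Homology Homotopy Appl.} 18 (2016), 295--324; arXiv:1404.7626.

\bibitem{Pia} R.~J. Piacenza, Homotopy theory of diagrams and CW-complexes over a category, \emph{Canad. J. Math.} 43 (1991), 814--824.

\bibitem{Sch} S. Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.

\bibitem{Seg} G. Segal, Categories and cohomology theories, \emph{Topology} 13 (1974), 293--312.

\bibitem{Shim} K. Shimakawa, Infinite loop $G$-spaces associated to monoidal $G$-graded categories, \emph{Publ. Res. Inst. Math. Sci.} 25 (1989), 239--262.

\bibitem{Shim2} K. Shimakawa, A note on $\Gamma_G$-spaces, \emph{Osaka J. Math.} 28 (1991), 223--228.

\bibitem{Woolf} R. Woolfson, Hyper-$\Gamma$-spaces and hyperspectra, \emph{Quart. J. Math. Oxford} (2) 30 (1979), 229--255.

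\end{thebibliography}

\end{document}
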